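\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{oss}{Remark}

\newcommand{\uvec}{\boldsymbol{u}}
\newcommand{\vvec}{\boldsymbol{v}}
\newcommand{\wvec}{\boldsymbol{w}}
\newcommand{\pvec}{\boldsymbol{p}}
\newcommand{\nvec}{\boldsymbol{n}}
\newcommand{\bvec}{\boldsymbol{b}}
\newcommand{\cvec}{\boldsymbol{c}}
\newcommand{\Uvec}{\boldsymbol{U}}
\newcommand{\Vvec}{\boldsymbol{V}}
\newcommand{\Wvec}{\boldsymbol{W}}
\newcommand{\xivec}{\boldsymbol{\xi}}
\newcommand{\zevec}{\boldsymbol{\zeta}}
\newcommand{\thvec}{\boldsymbol{\theta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ophi}{\overline{\varphi}}
\newcommand{\ou}{\overline{\uvec}}
\newcommand{\oy}{\overline{y}}
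\newcommand{\ssucc}{\succ\!\!\succ}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Exact controllability of a nonlocal Cahn--Hilliard/Navier--Stokes system by a localized force acting on the fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We consider the nonlocal diffuse interface model for two incompressible fluids on the torus in two or three dimensions. The control is a body force that is supported in an arbitrarily small open set and does not enter the phase equation. We prove that such a force can bring both the velocity and the phase exactly onto a prescribed trajectory, in arbitrarily short time and without any smallness assumption. It suffices that the initial phase strictly majorizes the initial phase of the target, and that the latter is not one-dimensional. Majorization is also necessary for controllability in arbitrarily short time, and a homogeneous mixture can never be reached from an inhomogeneous one.

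\vspace{4mm}
\noindent{\bf AMS (MOS) subject classification:} 93B05, 93B07, 35Q35, 35R09, 76D55.

\section{Introduction}

Let $\Omega:=(\R/2\pi\Z)^d$ with $d\in\{2,3\}$, and let $T>0$. The subject of this paper is the controlled system
\begin{align}
&\varphi_t+\uvec\cdot\nabla\varphi=\dive\big(m(\varphi)\nabla\mu\big),\label{sy1}\\
&\mu=a\,\varphi-K\ast\varphi+F'(\varphi),\label{sy2}\\
&\uvec_t-2\dive\big(\nu(\varphi)D\uvec\big)+(\uvec\cdot\nabla)\uvec+\nabla\pi=\mu\nabla\varphi+\vvec,\label{sy3}\\
&\dive\uvec=0,\label{sy4}
\end{align}
posed in $\Omega\times(0,T)$, together with the initial conditions
\begin{equation}
\uvec(0)=\uvec_0,\qquad\varphi(0)=\varphi_0.\label{ics}
\end{equation}

These equations are the nonlocal form of ``Model H'' for a mixture of two fluids of equal density. The unknowns are the velocity $\uvec$, the pressure $\pi$, the concentration difference $\varphi$ and the chemical potential $\mu$. We write $D\uvec$ for the symmetric part of $\nabla\uvec$. The mobility $m$, the viscosity $\nu$, the potential $F$ and the even interaction kernel $K$ are given, and $a:=\int_\Omega K\,dx$. The force $\vvec$ is the control. The phase equation originates in the work of Giacomin and Lebowitz \cite{GL}; for the well-posedness of the coupled system we refer to \cite{CFG,FGG,FGK}.

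The control theory of \eqref{sy1}--\eqref{ics} was begun by Frigeri, Rocca and Sprekels \cite{FRS}. In a planar domain, they minimized a functional that measures the distance of $[\uvec,\varphi]$ from given targets, and they obtained optimal forces and first-order conditions. Singular potentials with degenerate mobility were treated in \cite{FGS}, and a maximum principle and second-order conditions were given in \cite{BDM}. Related problems are studied in \cite{HW,RS}. All these results describe the best approximation of a target. They do not say which targets can actually be attained by stirring.

For a single fluid on a manifold without boundary, that question was answered by Coron and Fursikov \cite{CF} and by Fursikov and Imanuvilov \cite{FI}: a localized force can reach every smooth trajectory in any time. Much less is known for mixtures. Global controllability of the local Cahn--Hilliard equation, with a control in that equation itself, is studied in \cite{HMT}. Section 6.4 of that paper raises the problem for the coupled system, including the case in which one acts only on the fluid. Local controllability near certain steady states is proved in \cite{BDMM} for a Cahn--Hilliard/Burgers model, and a scalar forcing is used in \cite{HMW} to produce global strong solutions in three dimensions. We know of no published exact controllability result for \eqref{sy1}--\eqref{ics}, or for the local Model H in dimension $d\geq2$, with a control acting only on the fluid.

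The problem that we address is the following.

\vspace{3mm}
\noindent{\bf (EC)} Let a nonempty open set $\omega\subset\Omega$, a solution $[\ou,\ophi]$ of \eqref{sy1}--\eqref{sy4} on $[0,T]$ with $\vvec=0$, and a time $T'\in(0,T]$ be given. Find a force $\vvec$, supported in $\omega\times[0,T']$, such that the solution of \eqref{sy1}--\eqref{ics} coincides with $[\ou,\ophi]$ on $[T',T]$.

\vspace{3mm}
Stirring only rearranges the concentration, and diffusion averages it. One therefore expects that, in short times, the mixture cannot become much more segregated than it was. To make this precise, let $\varphi,\psi\in L^\infty(\Omega)$ have the same mean value. We say that $\varphi$ \emph{majorizes} $\psi$, and write $\varphi\succ\psi$, if
\begin{equation}
\int_\Omega(\varphi-s)_+\,dx\;\geq\;\int_\Omega(\psi-s)_+\,dx\qquad\forall\,s\in\R.\label{maj}
\end{equation}
We write $\varphi\ssucc\psi$ if, in addition, the inequality is strict for all $s\in[\inf\psi,\sup\psi]$. A smooth function is called \emph{planar} if its gradient is everywhere parallel to one fixed vector.

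Our main result, Theorem \ref{main}, states that {\bf (EC)} is solvable for every $\omega$, every $T'$ and every initial velocity, provided that $\varphi_0\ssucc\ophi(0)$ and $\ophi(0)$ is not planar. Conversely, solvability for all $T'$ implies $\varphi_0\succ\ophi(0)$. For the logarithmic potential, it follows that two nearly unmixed fluids can be stirred exactly onto any nonplanar trajectory of the same mass, for instance into an unstable equilibrium.

Three obstacles have to be overcome. The control reaches the phase only through the term $\uvec\cdot\nabla\varphi$ with $\dive\uvec=0$. The convolution is not compatible with the usual Carleman weights. Finally, the linearized system need not be controllable (Remark \ref{strict}). We show that the defect of controllability is finite-dimensional, and we remove it by a nonlinear argument that uses the strictness of the majorization.

Several of our tools are borrowed. We derive observability from analyticity by a telescoping series, as in \cite{AEWZ,Mi}. Differentiating the adjoint equations in order to recover an unobserved component is the idea behind \cite{CL,DL}. The fast flows are those of Coron's return method \cite{CF}; see \cite{GH} for their use in moving fluid regions, and \cite{Shn} for the role of majorization in mixing. Brouwer's theorem is used as in \cite{Shi}. The main new points are the global estimate of Lemma \ref{rigid}, the way in which its finite-rank remainder is turned into a correction of the initial phase, and the realization of this correction by stirring.

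In Section 2 we state the assumptions and prove some auxiliary results. Section 3 contains the main theorem, its proof and its consequences.

\section{Preliminary results}

We denote by $\|\cdot\|$ and $(\cdot,\cdot)$ the norm and scalar product of $L^2(\Omega)$, and by $\|\cdot\|_s$ the norm of $H^s(\Omega)$, for scalar and vector functions alike. The Leray projector $\PP$ is taken to be the identity on constant fields. We put $(\nabla^T\Uvec\,\Wvec)_i:=\sum_j\partial_iU_j\,W_j$, and $\exp(\lambda\xivec)$ is the flow of the field $\xivec$ at time $\lambda$. The projection onto the Fourier modes with $|k|\leq n$ is $\Pi_n$, and $E_n$ is the space of real functions of mean zero in its range. Moreover,
\begin{align*}
\HH^s&:=\Big\{[\xivec,\eta]\in H^s(\Omega)^{d+1}:\ \dive\xivec=0,\ \int_\Omega\eta\,dx=0\Big\},\\
\mathcal W(t_1,t_2)&:=H^1(t_1,t_2;H^1(\Omega)^{d+1})\cap L^2(t_1,t_2;H^3(\Omega)^{d+1}).
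\end{align*}
Recall that $\mathcal W(t_1,t_2)\subset C^0([t_1,t_2];H^2)$, and that $H^2(\Omega)$ is an algebra. Our assumptions are:
\begin{description}
\item[(H1)] $K\in C^\infty(\Omega)$ is even.
\item[(H2)] $F$, $m$ and $\nu$ are real analytic on an open interval $I$, on which $m>0$, $\nu>0$ and $a+F''>0$.
\end{description}

\begin{oss}
No sign condition is imposed on $K$. Hypothesis {\bf (H2)} admits the quartic potential $F(s)=(s^2-1)^2/4$ on $I=\R$ if $a>1$. It also admits, on $I=(-1,1)$ and for any $\vartheta>0$, the logarithmic potential
\[
F(s)=\frac{\vartheta}{2}\big((1+s)\log(1+s)+(1-s)\log(1-s)\big)-\frac a2\,s^2,
\]
with either $m=1$ or $m(s)=1-s^2$.
\end{oss}

Choose $G$ with $G'=m\,(a+F'')$. Since $\mu\nabla\varphi-\varphi\nabla K\ast\varphi$ is a gradient, the system can be written as
\begin{align}
&\uvec_t=\PP\big(2\dive(\nu(\varphi)D\uvec)-(\uvec\cdot\nabla)\uvec+\varphi\,\nabla K\ast\varphi+\vvec\big),\label{eu}\\
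&\varphi_t=-\uvec\cdot\nabla\varphi+\Delta G(\varphi)-\dive\big(m(\varphi)\nabla K\ast\varphi\big).\label{ephi}
\end{align}
We abbreviate this to $y_t=\mathcal F(y)+[\PP\vvec,0]$, where $y=[\uvec,\varphi]$. A \emph{strong solution} is a solution in $\mathcal W(0,T)$ whose phase takes its values in $I$. The mean value of $\varphi$ is conserved. Let $\mathcal Y$ be the set of smooth pairs $[\uvec,\varphi]$ with $\dive\uvec=0$ and $\varphi(\Omega)\subset I$, endowed with the $C^\infty$ topology.

We use without further comment the standard consequences of energy estimates for this parabolic system. Strong solutions are unique. For data in $\mathcal Y$, and for forces that are smooth in $x$ and piecewise smooth in $t$, there is a local solution with values in $\mathcal Y$. It depends continuously on the data and the force, and it persists as long as it is bounded in $H^3$ and $\varphi$ stays in a compact subset of $I$. The linearization at a smooth solution, and its adjoint, have maximal $L^2$ regularity in every Sobolev space.

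We write $S_h$ for the solution operator over the time $h$ with $\vvec=0$, and $P_h$ for the solution operator of \eqref{ephi} alone with $\uvec=0$.

\begin{lem}\label{phase}
For every compact interval $J\subset I$ there are $h_0>0$ and a compact interval $J'\subset I$ with the following properties.
\begin{enumerate}
\item[(i)] If the phase of a strong solution has its initial values in $J$, then it has its values in $J'$ up to the time $h_0$, whatever the control.
\item[(ii)] For $0<h\leq h_0$, the operator $P_h$ is defined on the smooth functions with values in $J$, and it maps them into a bounded subset of $C^\infty(\Omega)$. If two such functions $\varphi,\psi$ have the same mean, then $\|P_h\varphi-P_h\psi\|_{-1}\leq C\|\varphi-\psi\|_{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J'\subset I$ be a compact neighborhood of $J$. The last term of \eqref{ephi} is the sum of a drift term and of $-m(\varphi)\Delta K\ast\varphi$, which is bounded as long as $\varphi$ has values in $J'$. By the maximum principle, the range of $\varphi$ widens at a speed that is bounded independently of $\uvec$. This gives (i). For $\uvec=0$, the equation is uniformly parabolic, and all space derivatives of $K\ast\varphi$ are bounded. Existence and the bounds at positive times thus follow from the H\"older and Schauder estimates in \cite{LSU}. Finally, testing the equation for the difference $\eta$ of two solutions by $(-\Delta)^{-1}\eta$ gives
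\[
\frac{d}{dt}\|\nabla\Delta^{-1}\eta\|^2+c\,\|\eta\|^2\leq C\,\|\eta\|\,\|\nabla\Delta^{-1}\eta\|,
\]
and Gronwall's lemma concludes the proof.
\end{proof}

\begin{lem}\label{analytic}
Let $\oy$ be a smooth solution on $[0,T]$ with $\vvec=0$, and let $t_0>0$. Then $\oy(t)$ and each of its time derivatives extend to bounded holomorphic functions on a strip $\{|\mathrm{Im}\,x|<\sigma\}$, uniformly for $t\in[t_0,T]$.
\end{lem}

\begin{proof}
We use Angenent's argument \cite{An}. For $\xi\in\R^d$, the function $y^\xi(x,t):=\oy(x+t\xi,t)$ solves $y_t-\xi\cdot\nabla y=\mathcal F(y)$, $y(0)=\oy(0)$. Composition with an analytic function is an analytic operation in the algebra $C^0([0,T];H^2)$. Hence $\mathcal F$ is real analytic from a neighborhood of $\oy$ in $\mathcal W(0,T)$ into $L^2(0,T;H^1)$. By maximal regularity and the implicit function theorem, $\xi\mapsto y^\xi\in\mathcal W(0,T)$ is analytic near $0$. Therefore $t^{|\alpha|}|\partial_x^\alpha\oy|\leq C^{|\alpha|+1}\alpha!$. The time derivatives are then expressed through the equation; note that convolution with $K$ and the operator $\PP$ are bounded Fourier multipliers.
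\end{proof}

We turn to majorization. For equal means, \eqref{maj} holds automatically if $s\notin[\inf\psi,\sup\psi]$. It follows that the relation $\varphi\ssucc\psi$ is stable under uniformly small perturbations of both functions that keep the means equal.

\begin{lem}\label{rearr}
Let $\varphi\ssucc\psi$ be smooth, and let $\epsilon>0$. Then there is a finite product $\Phi$ of flows of smooth, divergence free fields of mean zero such that $\|\varphi\circ\Phi-\psi\|_{-1}<\epsilon$.
\end{lem}

\begin{proof}
Divide $\Omega$ into congruent cubes of side $h$, and let $\varphi^h,\psi^h$ be the step functions given by the averages on the cubes. For small $h$ we have $\varphi^h\succ\psi^h$. By the theorems of Hardy--Littlewood--P\'olya and Birkhoff \cite{MOA}, $\psi^h$ is a convex combination $\sum_\varpi w_\varpi\,\varphi^h\circ\varpi$, where the $\varpi$ are permutations of the cubes. Subdivide all cubes in the same way into many subcubes, and apply $\varpi$ to a fraction close to $w_\varpi$ of the positions. This defines a permutation $\varsigma$ of the subcubes such that the averages of $\varphi\circ\varsigma$ and of $\psi$ on the original cubes are close. Thus $\|\varphi\circ\varsigma-\psi\|_{-1}<\epsilon/2$ if both grids are fine enough.

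By \cite{BG}, every measure preserving map of $[0,2\pi]^d$, $d\geq2$, is an $L^2$ limit of time-one maps of smooth, time dependent, divergence free fields with compact support in the open cube. Such fields have mean zero. We apply this to $\varsigma$, and we approximate the field by one that is piecewise constant in time.
\end{proof}

For a smooth function $\phi$ we introduce the vector fields
\[
X_{ij}:=\partial_i\phi\,\partial_j-\partial_j\phi\,\partial_i,\qquad 1\leq i,j\leq d,
\]
which are tangent to its level sets.

\begin{lem}\label{planar}
If $\phi$ is analytic on $\Omega$ and not planar, then $X_{ij}|\nabla\phi|^2\not\equiv0$ for some $i,j$.
\end{lem}

\begin{proof}
Otherwise $|\nabla\phi|$ is a function of $\phi$ near a regular point. Then $\phi$ is locally a function of the signed distance from a small connected piece $S$ of the level set through this point. If $\nvec$ is the unit normal of $S$, we have
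\[
\nabla\phi\big(x+r\nvec(x)\big)=\lambda(r)\,\nvec(x),\qquad x\in S,
\]
for small $r$, with $\lambda(0)\neq0$. By analyticity, this holds for all $r\in\R$, and $\lambda$ is bounded. Differentiation along a unit tangent vector $\boldsymbol t$ with $\partial_{\boldsymbol t}\nvec=\varkappa\boldsymbol t$ gives
\[
(1+\varkappa r)\;\boldsymbol t\cdot\nabla^2\phi\big(x+r\nvec(x)\big)\boldsymbol t=\varkappa\,\lambda(r).
\]
If $\varkappa\neq0$, the second factor on the left is an almost periodic function of $r$ that tends to zero at infinity. It then vanishes identically, which contradicts $\lambda(0)\neq0$. So all principal curvatures of $S$ vanish, and $\nabla\phi$ has a fixed direction on an open set. By analyticity, $\phi$ is planar.
\end{proof}

The next lemma is the key to the indirect control. It says that an overdetermined system, which will arise from the adjoint equations, determines its solution up to finitely many Fourier modes. The estimate has to be global, because the system contains a nonlocal term.

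\begin{lem}\label{rigid}
Let $\phi:\Omega\to I$ be analytic and not planar. Let $\bvec$ and $Z_{ij}$ be analytic vector fields, and let $\mathcal N$ be a linear integral operator with a smooth kernel. Put
\[
\mathcal Tq:=\Big(X_{ij}q,\ \ X_{ij}\big(G'(\phi)\Delta q+\bvec\cdot\nabla q-\mathcal Nq\big)+Z_{ij}q\Big)_{1\leq i,j\leq d}.
\]
Then there is $n\in\mathbb N$ such that, for all $q\in C^\infty(\Omega)$ and $\delta\in(0,1]$,
\begin{equation}
\|q\|\leq n\Big(\delta^{-n}\|\mathcal Tq\|_{C^n}+\delta\,\|q\|_{L^\infty}+\|\Pi_nq\|\Big).\label{rig}
\end{equation}
\end{lem}

\begin{proof}
If not, there are $q_n$ and $\delta_n\in(0,1]$ with $\|q_n\|=1$ and
\begin{equation}
\delta_n^{-n}\|\mathcal Tq_n\|_{C^n}+\delta_n\|q_n\|_{L^\infty}+\|\Pi_nq_n\|<1/n.\label{contra}
\end{equation}
Then $q_n\to0$ weakly in $L^2$, and both $\mathcal Nq_n$ and $\mathcal Tq_n$ tend to zero in $C^\infty(\Omega)$. We shall prove that $\|q_n\|\to0$.

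\emph{Step 1: an equation across the level sets.}
Put $g:=|\nabla\phi|^2$. For sequences of smooth functions on $\{g\neq0\}$, we write $f_n\approx\tilde f_n$ if, for some $k$, the functions $g^k(f_n-\tilde f_n)$ extend smoothly to $\Omega$ and tend to zero in $C^\infty(\Omega)$. This relation is preserved by differentiation, and by multiplication with $1/g$ or with a smooth function.

Let $f^{(1)}:=g^{-1}\nabla\phi\cdot\nabla f$ and $f^{(2)}:=(f^{(1)})^{(1)}$. We have the identity
\[
g\,\big(\partial_jf-f^{(1)}\partial_j\phi\big)=\sum_i\partial_i\phi\,X_{ij}f.
\]
Thus, if $X_{ij}f_n\approx0$ for all $i,j$, then $\nabla f_n\approx f_n^{(1)}\nabla\phi$. Taking the curl, we also get $X_{ij}f_n^{(1)}\approx0$. Applying this to $q_n$ and then to $q_n^{(1)}$, we find that $X_{ij}q_n^{(1)}\approx X_{ij}q_n^{(2)}\approx0$ and
\begin{equation}
\nabla q_n\approx q_n^{(1)}\nabla\phi,\qquad
\nabla^2q_n\approx q_n^{(2)}\,\nabla\phi\otimes\nabla\phi+q_n^{(1)}\nabla^2\phi.\label{jets}
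\end{equation}
By Lemma \ref{planar}, we can fix $X=X_{ij}$ with $Xg\not\equiv0$. We insert \eqref{jets} in the corresponding second component of $\mathcal Tq_n$ and use $X\phi=0$. This yields
\begin{equation}
\alpha_0\,q_n^{(2)}+\beta_0\,q_n^{(1)}\approx0,\label{ode0}
\end{equation}
where the functions
\[
\alpha_0:=G'(\phi)\,Xg,\qquad\beta_0:=G'(\phi)\,X\Delta\phi+X(\bvec\cdot\nabla\phi)+Z_{ij}\phi
\]
are analytic on $\Omega$.

The set $\mathcal O:=\{Xg\neq0\}$ is open and dense, and $g>0$ on it. On any closed ball in $\mathcal O$, \eqref{jets} and \eqref{ode0} give $|\nabla^2q_n|\leq C|\nabla q_n|+o(1)$. By Ehrling's lemma, $q_n$ is bounded in $C^2$ on this ball. Since $q_n\to0$ weakly,
\begin{equation}
q_n\to0\quad\mbox{in }C^1_{loc}(\mathcal O).\label{loc}
\end{equation}

\emph{Step 2: convergence on arcs.}
Let $\gamma:[0,1]\to\Omega$ be analytic, up to the endpoints, with $\gamma((0,1])\subset\mathcal O$, and suppose that $s:=\phi\circ\gamma$ is not constant. We claim that $q_n\circ\gamma\to0$ uniformly.

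Put $W_n:=(q_n\circ\gamma)'$. Along $\gamma$ we have $W_n\approx s'q_n^{(1)}$ and $W_n'\approx s''q_n^{(1)}+(s')^2q_n^{(2)}$. Multiplying \eqref{ode0} by $(s')^3$ and by a sufficiently high power $g^k$, we obtain
\begin{equation}
\alpha\,W_n'+\beta\,W_n\to0\quad\mbox{in }C^\infty([0,1]).\label{ode}
\end{equation}
Here $\alpha:=g^k\alpha_0s'\not\equiv0$ and $\beta:=g^k(\beta_0(s')^2-\alpha_0s'')$ are analytic functions of the parameter $r$ of the arc. We divide by the highest power of $r$ that divides both of them. By Taylor's formula, this preserves the convergence in $C^\infty([0,1])$. So we may assume that one of $\alpha,\beta$ has no zero in an interval $[0,r_0]$, and that this is $\alpha$ unless $\alpha(0)=0$.

By \eqref{loc}, $W_n(r_0)\to0$. If $\alpha(0)\neq0$, Gronwall's lemma shows that $W_n\to0$ uniformly on $[0,r_0]$. If $\alpha(0)=0$, the maximum of $|W_n|$ on $[0,r_0]$ is attained either at $r_0$ or at a point where $\alpha W_n'=0$. Since $\beta$ has no zero, \eqref{ode} gives the same conclusion. The claim now follows from \eqref{loc}.

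\emph{Step 3: finitely many arcs suffice.}
We use the following facts about analytic functions and semianalytic sets (see \cite{BM}). The set $\Sigma$ of critical values of $\phi$ is finite, and \L ojasiewicz's gradient inequality implies
\begin{equation}
|\nabla\phi|\geq c\,\dist(\phi,\Sigma)\quad\mbox{in }\Omega.\label{loj}
\end{equation}
Connected components of semianalytic sets are semianalytic. Every point in the closure of a semianalytic set is the initial point of an analytic arc whose other points lie in the set.

Let $s_0<s_1$ be consecutive critical values. Then $\phi^{-1}((s_0,s_1))$ has finitely many components, and each component $U$ is fibered over $(s_0,s_1)$ by connected level sets. For $s_*\in[s_0,s_1)$, the closure of the semianalytic set $U\cap\mathcal O\cap\{\phi>s_*\}$ meets $\{\phi=s_*\}$. Hence there is an arc as in Step 2 that meets $U\cap\{\phi=s\}$ for all $s$ in a right neighborhood of $s_*$. The same is true to the left of any $s_*\in(s_0,s_1]$. By compactness, finitely many such arcs meet every component of every level set of $\phi$, with the exception of finitely many levels. The exceptional level sets have measure zero. By Step 2, the supremum $\epsilon_n$ of $|q_n|$ over these arcs tends to zero.

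\emph{Step 4: conclusion.}
Let $0<\eta\leq1$ and $\dist(s,\Sigma)\geq\eta$. By \eqref{loj} and the boundedness of $\nabla^2\phi$, the set $\{\phi=s\}$ is a Lipschitz graph near each of its points, on a scale comparable to $\eta$. It is therefore covered by $O(\eta^{-d})$ connected patches of intrinsic diameter $O(\eta)$. So two points in the same component are joined within it by a path of length $O(\eta^{1-d})$. The tangential gradient of $q_n$ is at most $C\eta^{-1}\max_{i,j}|X_{ij}q_n|$. Consequently,
\[
|q_n|\leq\epsilon_n+C\eta^{-d}\|\mathcal Tq_n\|_{C^0}\quad\mbox{a.e. in }\{\dist(\phi,\Sigma)\geq\eta\}.
\]
Since $\phi$ is analytic and not constant, the Weierstrass preparation theorem shows that the complementary set has measure at most $C\eta^{2\vartheta}$, for some $\vartheta>0$. With $\eta:=\delta_n^{1/\vartheta}$, we arrive at
\[
\|q_n\|\leq C\big(\epsilon_n+\delta_n^{-d/\vartheta}\|\mathcal Tq_n\|_{C^0}+\delta_n\|q_n\|_{L^\infty}\big).
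\]
The right-hand side tends to zero by \eqref{contra}. This contradicts $\|q_n\|=1$.
\end{proof}

\section{Exact controllability}

We can now state the main result.

\begin{thm}\label{main}
Assume {\bf (H1)} and {\bf (H2)}. Let $\omega\subset\Omega$ be open and nonempty, let $\oy=[\ou,\ophi]$ be a smooth solution on $[0,T]$ with $\vvec=0$, and let $y_0=[\uvec_0,\varphi_0]\in\mathcal Y$.
\begin{enumerate}
\item[(a)] Suppose that $\varphi_0\ssucc\ophi(0)$ and that $\ophi(0)$ is not planar. Then, for every $T'\in(0,T]$, there is a force $\vvec\in L^2(0,T;H^1(\Omega)^d)$, supported in $\omega\times[0,T']$, for which \eqref{sy1}--\eqref{ics} has a strong solution $y$ with $y=\oy$ on $[T',T]$.
\item[(b)] If such a force exists for every $T'\in(0,T]$, even with $\omega=\Omega$, then $\varphi_0\succ\ophi(0)$.
\item[(c)] If $\ophi$ is constant and $\varphi_0$ is not, then no such force exists, for any $T'$ and any $\omega$.
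\end{enumerate}
\end{thm}

Until further notice, we work under the assumptions of (a). A function is planar if and only if the matrix $\int_\Omega\nabla\phi\otimes\nabla\phi\,dx$ has rank at most one, so that being nonplanar is an open condition. We can therefore choose $0<t_*\leq\min\{T',1\}$ such that the free solution $[\hat\uvec,\hat\varphi](t):=S_ty_0$ exists on $[0,t_*]$ and
\begin{equation}
\hat\varphi(t)\ssucc\ophi(t),\quad\ophi(t)\mbox{ is not planar},\qquad\forall\,t\in[0,t_*].\label{tstar}
\end{equation}
We also fix $\chi\in C_c^\infty(\omega)$ with $\chi=1$ on some ball $\omega'$.

\vspace{5mm}
\noindent{\bf The adjoint system.}
Let $A(t):=\mathcal F'(\oy(t))$, regarded as an operator in the scale $\HH^s$. Its $L^2$ adjoint is given by $A^*[\pvec,q]=[\tilde\pvec,\tilde q]$, where
\begin{align}
\tilde\pvec&=\PP\big(2\dive(\nu(\ophi)D\pvec)+(\ou\cdot\nabla)\pvec-\nabla^T\ou\,\pvec-q\nabla\ophi\big),\label{adj1}\\
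\tilde q&=G'(\ophi)\Delta q+\bvec\cdot\nabla q-\mathcal Nq+\mathcal C\pvec-\mbox{const}.\label{adj2}
\end{align}
The constant makes the mean of $\tilde q$ vanish, and
\begin{gather*}
\bvec:=\ou+m'(\ophi)\nabla K\ast\ophi,\qquad\mathcal Nq:=K\ast\dive\big(m(\ophi)\nabla q\big),\\
\mathcal C\pvec:=-2\nu'(\ophi)D\ou:D\pvec+\pvec\cdot\nabla K\ast\ophi-K\ast(\pvec\cdot\nabla\ophi).
\end{gather*}
Let $\mathcal T_t$ be the operator of Lemma \ref{rigid} with these $\bvec$ and $\mathcal N$, with $\phi=\ophi(t)$, and with $Z_{ij}:=-\partial_tX_{ij}$. By Lemma \ref{analytic} and \eqref{tstar}, Lemma \ref{rigid} applies at each $t\in[t_*/2,t_*]$. The set of times at which \eqref{rig} holds with a given $n$ is closed, because $\mathcal T_tq$ depends continuously on $t$ for each smooth $q$. By Baire's theorem, there are $n\in\mathbb N$ and $0<t_1<t_2\leq t_*$ such that
\begin{equation}
\mbox{\eqref{rig} holds for $\mathcal T=\mathcal T_t$, with this $n$, for all $t\in[t_1,t_2]$.}\label{baire}
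\end{equation}
We keep $n$, $t_1$ and $t_2$ fixed. For the adjoint system we use the reversed time $\tau:=t_2-t\in[0,L]$, where $L:=t_2-t_1\leq1$.

\begin{lem}\label{step}
There are $C,k>0$ with the following property. Let $0\leq\tau'<\tau''<\tau'''\leq L$ and $\ell:=\min\{\tau''-\tau',\tau'''-\tau''\}$. Then every smooth solution $z=[\pvec,q]$ of $z_\tau=A^*z$ on $[\tau',\tau''']$, with values in $\HH^0$, satisfies for all $\epsilon\in(0,1]$
\begin{equation}
\|z(\tau'')\|\leq C\|\Pi_nq(\tau''')\|+\epsilon\,\|z(\tau')\|_{-2}+C\epsilon^{-k}e^{C/\ell}\,\|\chi\pvec\|_{L^2(\tau'',\tau''';H^{-1})}.\label{onestep}
\end{equation}
\end{lem}

\begin{proof}
Put $J:=[\tau'',\tau''']$, $Z:=\|z(\tau')\|_{-2}$ and $\beta:=\|\chi\pvec\|_{L^2(J;H^{-1})}$. The constants $C>0$ and $\theta\in(0,1)$ below may change from line to line, but they do not depend on $z$, on $\epsilon$ or on the three times.

\emph{Step 1: analytic smoothing.}
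We follow the method of Foias and Temam \cite{FT}. Let $\Lambda_\sigma$ be the Fourier multiplier $e^{\sigma|k|}$. For multiplication by an analytic function $c$, we have
\[
\|\Lambda_\sigma\,c\,\Lambda_{-\sigma}-c\|_{\mathcal L(L^2)}\leq\sum_k|\hat c_k|\,\big(e^{\sigma|k|}-1\big),
\]
which tends to zero with $\sigma$. The operator $A^*$ is composed of Fourier multipliers and of multiplications by functions that are uniformly analytic, by Lemma \ref{analytic}. Its second-order part is coercive. Hence there is $\sigma_0>0$ such that
\[
(\Lambda_\sigma A^*z,\Lambda_\sigma z)\leq-c\,\|\nabla\Lambda_\sigma z\|^2+C\|\Lambda_\sigma z\|^2\qquad\mbox{for }0\leq\sigma\leq2\sigma_0.
\]
Ordinary parabolic smoothing gives $\|z(\tau'+\ell/2)\|\leq C\ell^{-1}Z$. Let $\sigma(\tau)$ grow linearly from $0$ to $2\sigma_0$ on $[\tau'+\ell/2,\tau'+\ell]$, and let it be constant afterwards. By Young's inequality,
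\[
\frac{d}{d\tau}\|\Lambda_{\sigma(\tau)}z\|^2\leq C\big(1+\sigma'(\tau)^2\big)\|\Lambda_{\sigma(\tau)}z\|^2.
\]
This computation is justified on Galerkin approximations. It follows that $\|\Lambda_{2\sigma_0}z\|\leq Ce^{C/\ell}Z$ on $J$. Expressing the time derivatives through the equation, we obtain
\begin{equation}
\sup_J\,\|\Lambda_{\sigma_0}\partial_\tau^iz\|\leq Ce^{C/\ell}Z,\qquad 0\leq i\leq3.\label{gev}
\end{equation}

\emph{Step 2: the adjoint velocity.}
Propagation of smallness for analytic functions (see \cite{Ve} or \cite{AEWZ}) gives constants $C,\theta$, depending on $\omega'$ and $\sigma_0$, such that
\[
\|f\|\leq C\,\|f\|_{L^2(\omega')}^{\theta}\,\|\Lambda_{\sigma_0}f\|^{1-\theta}.
\]
We combine this with \eqref{gev} and with the interpolation inequalities
\[
\|\chi\pvec\|^2\leq\|\chi\pvec\|_{-1}\|\chi\pvec\|_1,\qquad\|\pvec\|_{n+5}^2\leq\|\pvec\|\,\|\pvec\|_{2n+10}.
\]
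After an integration in time, we get $\|\pvec\|_{L^2(J;H^{n+5})}\leq Ce^{C/\ell}\beta^\theta Z^{1-\theta}$. For functions on $J$ with values in a Hilbert space we have $\|f\|_{C^2}\leq C\ell^{-3}\|f\|_{L^2}^{2/7}\|f\|_{C^3}^{5/7}$. Using \eqref{gev} once more, we conclude that
\begin{equation}
N_{\pvec}:=\sup_J\,\sum_{i=0}^2\|\partial_\tau^i\pvec\|_{C^{n+3}}\leq Ce^{C/\ell}\beta^\theta Z^{1-\theta}.\label{Np}
\end{equation}

\emph{Step 3: the adjoint phase.}
Take the curl of the equation $\pvec_\tau=\tilde\pvec$. Since
\[
\partial_i(q\,\partial_j\ophi)-\partial_j(q\,\partial_i\ophi)=-X_{ij}q,
\]
this expresses $X_{ij}q$ through $\pvec$, $\pvec_\tau$ and their space derivatives of order at most three. We differentiate this identity with respect to $\tau$ and insert \eqref{adj2}. The terms that contain $q$ form exactly the second component of $\mathcal T_tq$. Hence $\|\mathcal T_tq\|_{C^n}\leq CN_{\pvec}$ on $J$. By \eqref{baire} and \eqref{gev}, we have on $J$, for every $\delta\in(0,1]$,
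\[
\|z\|\leq C\|\Pi_nq\|+R,\qquad R:=C\big(\delta^{-n}N_{\pvec}+\delta\,e^{C/\ell}Z\big).
\]
Since $\Pi_n$ has finite rank and a smooth range, \eqref{adj2} now yields
\[
\|\partial_\tau\Pi_nq\|\leq C\|z\|\leq C\|\Pi_nq\|+CR.
\]
We apply Gronwall's lemma backwards from $\tau'''$ and use \eqref{Np}. The result is
\[
\|z(\tau'')\|\leq C\|\Pi_nq(\tau''')\|+C\delta^{-n}e^{C/\ell}\beta^\theta Z^{1-\theta}+C\delta\,e^{C/\ell}Z.
\]
Choose $\delta$ so that the last term equals $\epsilon Z/2$. Young's inequality then gives \eqref{onestep} with $k=(n+1)/\theta$.
\end{proof}

Summing these estimates over a geometric sequence of intervals, we obtain an observability inequality with a remainder of finite rank.

\begin{prop}\label{obs}
There are $M,C>0$ such that, with $\rho(t):=e^{-M/(t_2-t)}$, every smooth function $z=[\pvec,q]$ on $[t_1,t_2]$ with values in $\HH^0$ satisfies
\begin{align}
\|z(t_1)\|_{-2}+\|\rho^3z\|_{L^2(\HH^{-1})}
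\leq C\Big(&\|\Pi_nq(t_1)\|+\|\rho^2\chi\pvec\|_{L^2(H^{-1})}\nonumber\\
&+\|\rho^2(z_t+A^*z)\|_{L^2(\HH^{-3})}\Big).\label{obsineq}
\end{align}
Here the norms in time are taken over $(t_1,t_2)$.
\end{prop}

\begin{proof}
We work in the reversed time and put $f:=z_\tau-A^*z$. With $k$ from Lemma \ref{step}, fix $\kappa\in(0,1)$ so close to $1$ that
\begin{equation}
3k(\kappa^{-1}-1)+2\kappa^{-2}\leq5/2.\label{kappa}
\end{equation}
For $j\geq0$ let $\tau_j:=\kappa^jL$, $w_j:=e^{-M/\tau_j}$, and
\[
Z_j:=\|z(\tau_j)\|_{-2},\quad\beta_j:=\|\chi\pvec\|_{L^2(\tau_{j+1},\tau_j;H^{-1})},\quad f_j:=\|f\|_{L^2(\tau_{j+2},\tau_j;\HH^{-3})}.
\]
On $[\tau_{j+2},\tau_j]$, we split $z$ into the solution of the homogeneous equation with the datum $z(\tau_{j+2})$ and a remainder. The remainder is bounded by $Cf_j$ in $C^0(\HH^{-2})\cap L^2(\HH^{-1})$. Lemma \ref{step} thus gives, for any $\epsilon_j\in(0,1]$,
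\begin{equation}
Z_{j+1}\leq C\|\Pi_nq(\tau_j)\|+\epsilon_jZ_{j+2}+C\epsilon_j^{-k}e^{C_\kappa/\tau_j}(\beta_j+f_j),\label{rec}
\end{equation}
with constants that do not depend on $j$ or $M$.

Let $\mathcal Z:=\sum_{j\geq0}w_j^3Z_{j+1}$, which is finite because $z$ is smooth. We multiply \eqref{rec} by $w_j^3$, choose $\epsilon_j:=\frac14(w_{j+1}/w_j)^3$, and sum over $j$. The second terms contribute at most $\mathcal Z/4$. For $j\geq1$ we use $\|\Pi_nq(\tau_j)\|\leq CZ_j$. Since $w_j/w_{j-1}\leq e^{-M(\kappa^{-1}-1)}$, these terms also contribute at most $\mathcal Z/4$ if $M$ is large. Finally, if $M\geq4C_\kappa$, then \eqref{kappa} implies
\[
w_j^3\,\epsilon_j^{-k}e^{C_\kappa/\tau_j}\leq4^k\,w_{j+2}^2\,e^{-M/(4\tau_j)}.
\]
The last factor is summable, and $\rho\geq w_{j+2}$ on $[\tau_{j+2},\tau_j]$. Hence both $\mathcal Z$ and $\sum_jw_j^3f_j$ are bounded by the right-hand side of \eqref{obsineq}. It remains to use the energy estimate
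\[
Z_j+\|z\|_{L^2(\tau_{j+1},\tau_j;\HH^{-1})}\leq C(Z_{j+1}+f_j)
\]
and the bound $\rho\leq w_j$ on $[\tau_{j+1},\tau_j]$.
\end{proof}

\vspace{3mm}
\noindent{\bf Local controllability up to finitely many modes.}
By duality, the remainder in \eqref{obsineq} becomes a finite-dimensional correction of the initial phase.

\begin{prop}\label{local}
There are $r_0,C_0>0$ and a continuous map
\[
\mathbf e:\{\zeta\in\HH^2:\ \|\zeta\|_2\leq r_0\}\to E_n,\qquad\|\mathbf e(\zeta)\|\leq C_0\|\zeta\|_2,
\]
such that the state $\oy(t_1)+\zeta+[0,\mathbf e(\zeta)]$ at time $t_1$ is steered to $\oy(t_2)$ at time $t_2$ by a force $\chi\vvec$ with $\vvec\in L^2(t_1,t_2;H^1)$. The corresponding solution is strong.
\end{prop}

\begin{proof}
Let $\zeta\in\HH^2$, and let $h$ satisfy $\rho^{-3}h\in L^2(\HH^1)$. By \eqref{obsineq}, the functional
\[
z\mapsto(\zeta,z(t_1))+\int_{t_1}^{t_2}(h,z)\,dt
\]
is a bounded linear function of the triple $\big(\Pi_nq(t_1),\,\rho^2\chi\pvec,\,\rho^2(z_t+A^*z)\big)$. The Riesz representation theorem, applied in the closure of the space of these triples, provides $e\in E_n$, $\vvec$ and $\tilde y$ such that
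\[
-\int_{t_1}^{t_2}(\tilde y,z_t+A^*z)\,dt=\big(\zeta+[0,e],z(t_1)\big)+\int_{t_1}^{t_2}\big(h+[\PP(\chi\vvec),0],z\big)\,dt
\]
for all smooth $z$. They depend linearly on $(\zeta,h)$, and
\[
\|e\|+\|\rho^{-2}\vvec\|_{L^2(H^1)}+\|\rho^{-2}\tilde y\|_{L^2(\HH^3)}\leq C\big(\|\zeta\|_2+\|\rho^{-3}h\|_{L^2(\HH^1)}\big).
\]
The identity says that
\[
\tilde y_t=A\tilde y+h+[\PP(\chi\vvec),0],\qquad\tilde y(t_1)=\zeta+[0,e],\qquad\tilde y(t_2)=0.
\]
By this equation, $\rho^{-2}\tilde y_t$ obeys the same bound in $L^2(\HH^1)$. As $\rho'\rho^{-1/2}$ is bounded, so does $\rho^{-3/2}\tilde y$ in $\mathcal W(t_1,t_2)$.

Now let $\mathcal Q(\tilde y):=\mathcal F(\oy+\tilde y)-\mathcal F(\oy)-A\tilde y$. This operator has the form of the divergence of a quadratic remainder that is affine in $\nabla\tilde y$, plus terms of lower order. Since $H^2$ is an algebra, we have for $\tilde y_1,\tilde y_2\in\HH^3$ that are small in $\HH^2$
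\begin{align*}
\|\mathcal Q(\tilde y_1)-\mathcal Q(\tilde y_2)\|_1\leq{}&C\big(\|\tilde y_1\|_2+\|\tilde y_2\|_2\big)\|\tilde y_1-\tilde y_2\|_3\\
&+C\big(\|\tilde y_1\|_3+\|\tilde y_2\|_3\big)\|\tilde y_1-\tilde y_2\|_2.
\end{align*}
Consider the map that assigns to $\tilde y$ the above solution for the data $\zeta$ and $h=\mathcal Q(\tilde y)$. For small $\zeta$, it is a contraction on a small ball with respect to the norm $\|\rho^{-3/2}\tilde y\|_{\mathcal W(t_1,t_2)}$. Its fixed point, and the associated $e=:\mathbf e(\zeta)$, depend Lipschitz continuously on $\zeta$ and vanish for $\zeta=0$.
\end{proof}

\vspace{3mm}
\noindent{\bf Approximate controllability with parameters.}
To make use of Proposition \ref{local}, we must approximate a whole family of states, continuously in $e\in E_n$. Let $B$ be the closed unit ball of $E_n$. A \emph{family} is a continuous map from $B$ to $\mathcal Y$, and convergence of families is meant in $C^\infty(\Omega)$, uniformly on $B$.

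Let $\mathcal R_t$ be the set of families whose values are all reached from $y_0$ at time $t$ by forces that are supported in $\omega$, smooth in $x$ and piecewise smooth in time. Let $\mathcal A_t$ be the set of limits of families $y_k\in\mathcal R_{s_k}$ with $s_k\to t$. A diagonal argument and the continuity of the free flow give the following two rules:
\begin{align}
&y_k\in\mathcal A_{s_k},\ \ s_k\to t,\ \ y_k\to y\quad\Longrightarrow\quad y\in\mathcal A_t;\label{closed}\\
&y\in\mathcal A_t,\ \ h>0,\ \ S_hy\mbox{ exists}\quad\Longrightarrow\quad S_hy\in\overline{\mathcal R_{t+h}}\subset\mathcal A_{t+h}.\label{free}
\end{align}

The next lemma shows that a localized force can rearrange the phase, and reset the velocity, in a negligible time.

\begin{lem}\label{fast}
Let $[\uvec,\varphi]\in\mathcal A_t$. Let $\uvec_1$ and $\xivec$ be smooth divergence free fields, with $\xivec$ of mean zero, and let $\lambda:B\to\R$ be continuous. Then $[\uvec_1,\varphi\circ\exp(\lambda\xivec)]\in\mathcal A_t$.
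\end{lem}

\begin{proof}
\emph{Step 1: flows that are irrotational outside $\omega$.}
Let $\mathcal U:=\{\PP\zevec:\zevec\in C_c^\infty(\omega)^d\}$, and let $\mathcal G$ be the group generated by the flows of these fields. For every $x\in\Omega$, the values at $x$ of the fields in $\mathcal U$ span $\R^d$. Indeed, if a vector $\cvec$ is orthogonal to all of them, then $\PP(\cvec\,\delta_x)$ vanishes in $\omega$. Away from $x$, this distribution is $-\nabla(\cvec\cdot\nabla\Gamma)(\cdot-x)$, where $\Gamma$ is the Green function of the Laplacian. It is analytic on the connected set $\Omega\setminus\{x\}$, and it is unbounded near $x$ unless $\cvec=0$. So $\cvec=0$.

It follows that the orbits of $\mathcal G$ are open, so that $\mathcal G$ is transitive. By compactness, there are $\Phi_1,\dots,\Phi_r\in\mathcal G$ such that the sets $\Phi_i^{-1}(\omega)$ cover $\Omega$. Let $\{\chi_i\}$ be a subordinate partition of unity.

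\emph{Step 2: the case $\xivec\in\mathcal U$.}
Here $\xivec$ need not have mean zero. By \eqref{closed}, we may assume that $[\uvec,\varphi]\in\mathcal R_t$. All the following objects depend continuously on $e\in B$.

Choose a smooth field $\Uvec(\tau)=\PP\zevec(\tau)\in\mathcal U$, $\tau\in[0,1]$, with $\zevec=0$ near $\tau=0$ and $\tau=1$, whose flow $\Phi^\tau$ behaves as follows. For $i=1,\dots,r$ in turn, it moves from the identity to $\Phi_i$, rests there during a time interval $J_i$, and returns to the identity. Afterwards it moves to $\Phi^1=\exp(-\lambda\xivec)$. Put $\phi^0(\tau):=\varphi\circ(\Phi^\tau)^{-1}$, and consider
\[
\Wvec_\tau+(\Uvec\cdot\nabla)\Wvec+\nabla^T\Uvec\,\Wvec=2\dive\big(\nu(\phi^0)D\Uvec\big)+\Vvec,\qquad\Wvec(0)=\uvec.
\]
If we regard $\Wvec$ as a one-form, the pullback of the left-hand side by $\Phi^\tau$ is $\partial_\tau((\Phi^\tau)^*\Wvec)$. Hence $\Wvec(1)=\uvec_1$ if and only if $\int_0^1(\Phi^\tau)^*\Vvec\,d\tau$ equals a certain smooth one-form $\Xi$. We achieve this with
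\[
\Vvec:=\sum_{i=1}^r\varrho_i(\tau)\,(\Phi_i)_*(\chi_i\Xi),\qquad\varrho_i\in C_c^\infty(J_i),\quad\int\varrho_i\,d\tau=1,
\]
which is supported in $\omega$. Put $\wvec^0:=\PP\Wvec$ and
\[
\Vvec_0:=\zevec_\tau+(\Uvec\cdot\nabla)\Uvec-\nabla^T\Uvec\,\Uvec,\qquad
\Vvec_1:=\Vvec+(\wvec^0\cdot\nabla)\Uvec-\nabla^T\Uvec\,\wvec^0.
\]
These fields are supported in $\omega$, since $\nabla\Uvec$ is symmetric outside the support of $\zevec$.

On $[t,t+\delta]$ we apply the force $\delta^{-2}\Vvec_0+\delta^{-1}\Vvec_1$, with $\tau$ the elapsed time divided by $\delta$. We write the solution as $[\delta^{-1}\Uvec+\wvec,\phi]$. The terms of order $\delta^{-2}$ cancel, and we are left with
\begin{align*}
&\wvec_\tau+\PP\big((\Uvec\cdot\nabla)\wvec+(\wvec\cdot\nabla)\Uvec-2\dive(\nu(\phi)D\Uvec)-\Vvec_1\big)\\
&\hspace{25mm}=\delta\,\PP\big(2\dive(\nu(\phi)D\wvec)-(\wvec\cdot\nabla)\wvec+\phi\,\nabla K\ast\phi\big),\\
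&\phi_\tau+\Uvec\cdot\nabla\phi=\delta\,\big(\Delta G(\phi)-\dive(m(\phi)\nabla K\ast\phi)-\wvec\cdot\nabla\phi\big).
\end{align*}
The operator $\Wvec\mapsto(\Uvec\cdot\nabla)\Wvec+\nabla^T\Uvec\,\Wvec$ maps gradients to gradients. Therefore $[\wvec^0,\phi^0]$ solves this system for $\delta=0$.

Fix an integer $s\geq3$, and put
\[
\mathcal E:=\|\wvec-\wvec^0\|_s^2+\|\phi-\phi^0\|_{s+1}^2,\qquad\mathcal D:=\|\wvec-\wvec^0\|_{s+1}^2+\|\phi-\phi^0\|_{s+2}^2.
\]
Suppose that $\mathcal E$ is so small that $\phi$ stays in a fixed compact subset of $I$. In the energy estimate for the differences, the left-hand sides contribute at most $C\mathcal E$. This uses $\dive\Uvec=0$, and the additional derivative on $\phi$ takes care of the term $\dive(\nu(\phi)D\Uvec)$. After one integration by parts, the right-hand sides contribute at most $\delta\,(-c\,\mathcal D+C\mathcal D^{1/2}+C)\leq C\delta$. Thus $\mathcal E'\leq C(\mathcal E+\delta)$ and $\mathcal E(0)=0$. For small $\delta$, the solution therefore exists on $[0,1]$, and $\mathcal E\leq C\delta$ uniformly on $B$. The final states form a family in $\mathcal R_{t+\delta}$ that tends to $[\uvec_1,\varphi\circ\exp(\lambda\xivec)]$ as $\delta\to0$.

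\emph{Step 3: the general case.}
A divergence free field of mean zero is the divergence of a smooth skew-symmetric matrix field. Multiplying the latter by $\chi_i$, we get $\xivec=\sum_i\xivec_i$, where $\xivec_i$ is divergence free and supported in $\Phi_i^{-1}(\omega)$. Since $\Phi_i$ preserves the volume, the push-forward $\xivec_i'$ of $\xivec_i$ by $\Phi_i$ is divergence free and supported in $\omega$. It thus belongs to $\mathcal U$. Repeated use of Step 2 gives the assertion for
\[
\exp(\lambda\xivec_i)=\Phi_i^{-1}\circ\exp(\lambda\xivec_i')\circ\Phi_i.
\]
Finally, $\big(\exp(\lambda\xivec_1/k)\circ\dots\circ\exp(\lambda\xivec_r/k)\big)^k\to\exp(\lambda\xivec)$ in $C^\infty$ as $k\to\infty$, uniformly on $B$, and \eqref{closed} applies.
\end{proof}

By resetting the velocity often, we can let the phase diffuse as if the fluid were at rest. This avoids any question of global solvability in three dimensions.

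\begin{lem}\label{rest}
Let $[\uvec,\varphi]\in\mathcal A_t$, let $\varphi$ have its values in the compact interval $J\subset I$, and let $0<h\leq h_0$, with $h_0$ from Lemma \ref{phase}. Then $[0,P_h\varphi]\in\mathcal A_{t+h}$.
\end{lem}

\begin{proof}
Repeat the following operation $k$ times: set the velocity to zero, and then apply $S_{h/k}$. This defines functions $[\uvec^k,\varphi^k]$ on a maximal subinterval of $[0,h]$. The phase $\varphi^k$ is continuous in time and solves \eqref{ephi} with the drift $\uvec^k$.

Fix $s\geq3$. As long as $\varphi^k(\tau)$ stays close to $P_\tau\varphi$ in $H^s$, the energy estimate for \eqref{eu} on each step gives $\|\uvec^k\|_s\leq C/k$, for large $k$. The energy estimate for the difference of the phases, in which $\uvec^k\cdot\nabla\varphi^k$ is a source in $H^{s-1}$, then gives $\|\varphi^k(\tau)-P_\tau\varphi\|_s\leq C/k$. By continuity, the construction reaches the time $h$ for large $k$, and $[\uvec^k,\varphi^k](h)\to[0,P_h\varphi]$. These families belong to $\mathcal A_{t+h}$, by Lemma \ref{fast} and \eqref{free}. The assertion follows from \eqref{closed}.
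\end{proof}

\begin{prop}\label{global}
There is $C_1>0$ such that, for every $\epsilon>0$, some family $Y\in\mathcal R_{t_1}$ satisfies
\begin{equation}
\big\|Y(e)-\oy(t_1)-[0,e]\big\|_2\leq C_1\|e\|^2+\epsilon\qquad\forall\,e\in B.\label{approx}
\end{equation}
\end{prop}

\begin{proof}
The idea is to superpose a small, fine oscillation on $\psi:=\ophi(t_1)$, which strict majorization permits, and to convert it into low modes by a shear.

Choose $\thvec\in\Z^d$ with $k\cdot\thvec\neq0$ for all $k\in\Z^d$ with $0<|k|\leq n$, and choose $l\in\Z^d\setminus\{0\}$ orthogonal to $\thvec$. Let $e_1,\dots,e_\mathsf{m}$ be an orthonormal basis of $E_n$, and let $b_j\in E_n$ solve $\thvec\cdot\nabla b_j=e_j$. For $\kappa>0$ and integers $N>n$, put
\[
\Psi(x,\vartheta):=\psi(x)+2\kappa\sum_{j=1}^{\mathsf m}b_j(x)\sin(j\vartheta),\qquad\psi_N(x):=\Psi(x,Nl\cdot x).
\]
The function $\psi_N$ has the same mean as $\psi$. By \eqref{tstar}, we can fix $\kappa$ and $h_1\in(0,t_1)$ so small that $\hat\varphi(t)\ssucc\psi_N$ for all $N>n$ and all $t\in[t_1-h_1,t_1]$. We may also assume that $\Psi$ and these $\hat\varphi(t)$ have their values in a compact interval $J\subset I$.

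For $e\in B$, define
\[
\lambda_e(\vartheta):=\kappa^{-1}\sum_{j=1}^{\mathsf m}(e,e_j)\sin(j\vartheta),\qquad\Theta_{N,e}(x):=x+\lambda_e(Nl\cdot x)\,\thvec.
\]
The shear $\Theta_{N,e}$ leaves $l\cdot x$ unchanged. It is the product of the flows of the fields $\sin(jNl\cdot x)\,\thvec$, which are divergence free and have mean zero, at the times $(e,e_j)/\kappa$. As $N\to\infty$, we have, in $H^{-1}$ and uniformly on $B$,
\[
\psi_N\circ\Theta_{N,e}\;\to\;\psi^e:=\frac1{2\pi}\int_0^{2\pi}\Psi\big(\cdot+\lambda_e(\vartheta)\thvec,\vartheta\big)\,d\vartheta.
\]
We expand $\psi^e$ with respect to $e$. The term of order zero is $\psi$. By the orthogonality of the sines, the term of order one is $\sum_j(e,e_j)\,\thvec\cdot\nabla b_j=e$. Thus
\begin{equation}
\|\psi^e-\psi-e\|_2\leq C_1\|e\|^2.\label{taylor}
\end{equation}

Fix $t\in[t_1-h_1,t_1)$. The constant family $S_ty_0$ belongs to $\mathcal R_t$. For fixed $N$, composition with $\Theta_{N,e}$ is bounded on $H^{-1}$, uniformly on $B$. So we can choose first $N$, and then $\Phi$ by Lemma \ref{rearr}, in such a way that $\hat\varphi(t)\circ\Phi\circ\Theta_{N,e}$ is as close to $\psi^e$ in $H^{-1}$ as we wish, uniformly on $B$. These functions have their values in $J$. By Lemmas \ref{fast} and \ref{rest},
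\[
\big[0,P_h\big(\hat\varphi(t)\circ\Phi\circ\Theta_{N,e}\big)\big]\in\mathcal A_{t+h}\qquad\mbox{for }0<h\leq h_0.
\]
Lemma \ref{phase}(ii) and interpolation turn the convergence in $H^{-1}$ into convergence in $C^\infty$ after $P_h$ has been applied. Hence $[0,P_h\psi^e]\in\mathcal A_{t+h}$, by \eqref{closed}. Letting $h\to0$ and using Lemma \ref{fast} once more, we find that the family $y^*(e):=[\ou(t_1),\psi^e]$ belongs to $\mathcal A_t$.

This family does not depend on $t$. By \eqref{free}, $S_{t_1-t}\,y^*\in\overline{\mathcal R_{t_1}}$ for $t$ close to $t_1$. Letting $t\nearrow t_1$, we get $y^*\in\overline{\mathcal R_{t_1}}$. Together with \eqref{taylor}, this proves \eqref{approx}.
\end{proof}

\vspace{3mm}
\noindent{\bf Proof of Theorem \ref{main}.}
(a) Take $r_0$, $C_0$ and $\mathbf e$ from Proposition \ref{local}, and $C_1$ from Proposition \ref{global}. Choose $\delta\in(0,1]$ with $2C_0C_1\delta\leq1$ and $2C_1\delta^2\leq r_0$, and let $Y$ be the family that corresponds to $\epsilon=C_1\delta^2$. Put
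\[
\zeta(e):=Y(e)-\oy(t_1)-[0,e].
\]
By conservation of mass, $\zeta(e)\in\HH^2$. For $\|e\|\leq\delta$ we have $\|\zeta(e)\|_2\leq2C_1\delta^2\leq r_0$, and hence $\|\mathbf e(\zeta(e))\|\leq\delta$. By Brouwer's theorem, the continuous map $e\mapsto\mathbf e(\zeta(e))$ has a fixed point $e_*$ in this ball. Then
\[
Y(e_*)=\oy(t_1)+\zeta(e_*)+\big[0,\mathbf e(\zeta(e_*))\big].
\]
This state is reached from $y_0$ at time $t_1$. By Proposition \ref{local}, it can be steered to $\oy(t_2)$ at time $t_2\leq T'$. From then on we take $\vvec=0$.

(b) The means of $\varphi_0$ and $\ophi(0)$ agree, by conservation of mass. Let $H$ be smooth and convex, and let $\tilde H'=mH''$. By \eqref{ephi} and Lemma \ref{phase}(i), every strong solution satisfies on $[0,h_0]$
\[
\frac d{dt}\int_\Omega H(\varphi)\,dx=-\int_\Omega H''(\varphi)G'(\varphi)|\nabla\varphi|^2\,dx-\int_\Omega\tilde H(\varphi)\,\Delta K\ast\varphi\,dx\leq C_H,
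\]
where $C_H$ does not depend on the control. Hence
\[
\int_\Omega H(\ophi(T'))\,dx\leq\int_\Omega H(\varphi_0)\,dx+C_HT'\qquad\mbox{for small }T'.
\]
We let $T'\to0$, and then let $H$ tend uniformly to $(\cdot-s)_+$.

(c) Suppose that a strong solution has $\varphi(T')\equiv c$, and put $\eta:=\varphi-c$. Then
\begin{align*}
\eta_t-G'(c)\Delta\eta={}&\big(G'(\varphi)-G'(c)\big)\Delta\eta+G''(\varphi)|\nabla\eta|^2\\
&-\uvec\cdot\nabla\eta-\dive\big(m(\varphi)\nabla K\ast\eta\big).
\end{align*}
By the Sobolev embeddings, the right-hand side is bounded in $L^2$ by $k(t)\|\eta\|_1$, where $k:=C(1+\|\varphi\|_3)\in L^2(0,T')$. The backward uniqueness theorem of Bardos and Tartar \cite{BT} states that a function $\eta\in L^\infty(H^1)\cap L^2(H^2)$ which satisfies such an inequality and vanishes at $T'$ vanishes on $[0,T']$. So $\varphi_0\equiv c$, contrary to the assumption. \hfill$\Box$

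\vspace{5mm}
\noindent{\bf Consequences.}
For potentials of logarithmic type, the hypothesis of Theorem \ref{main}(a) holds whenever the two fluids are nearly unmixed at the start.

\begin{cor}
Assume {\bf (H1)} and {\bf (H2)} with $I=(-1,1)$. Let $\oy$ be as in Theorem \ref{main}, with $\ophi(0)$ not planar and $|\ophi(0)|\leq r<1$. Then {\bf (EC)} is solvable, for all $\omega$ and $T'$, from every $y_0\in\mathcal Y$ such that $\varphi_0$ has the same mean as $\ophi(0)$ and
\[
\frac1{|\Omega|}\int_\Omega\big(1-|\varphi_0|\big)\,dx<\frac{(1-r)^2}{2}.
\]
In particular, this applies to every nonplanar equilibrium $\oy$, whether it is stable or not.
\end{cor}

\begin{proof}
For $|s|\leq r$, let $H_s(\sigma):=\frac12(1-s)(1+\sigma)-(\sigma-s)_+$. Then $H_s(\sigma)\leq1-|\sigma|$ on $[-1,1]$, and $H_s\geq(1-r)^2/2$ on $[-r,r]$. As the means agree,
\[
\int_\Omega\big((\varphi_0-s)_+-(\ophi(0)-s)_+\big)\,dx=\int_\Omega\big(H_s(\ophi(0))-H_s(\varphi_0)\big)\,dx>0.
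\]
Thus $\varphi_0\ssucc\ophi(0)$.
\end{proof}

\begin{oss}
Consider the final-time part of the cost functional of \cite{FRS},
\[
\mathcal J_\gamma(y,\vvec):=\frac12\,\|y(T)-\oy(T)\|^2+\frac\gamma2\int_0^T\|\vvec\|^2\,dt,
\]
without pointwise bounds on $\vvec$. Under the assumptions of Theorem \ref{main}(a), its infimum over the forces supported in $\omega$ is at most $C\gamma$. Hence, as $\gamma\to0$, any minimizers have bounded controls and miss the target by at most $O(\sqrt\gamma)$.
\end{oss}

\begin{oss}\label{strict}
In general, $\ssucc$ cannot be replaced by $\succ$ in Theorem \ref{main}(a). Take $K=0$, $m=\nu=1$ and $F(s)=s^2/2$, and let $\ou=0$, $\ophi=e^{-t}(\cos x_1+\cos x_2)$. Let $\varphi_0$ be a smooth rearrangement of $\ophi(0)$ that is not an eigenfunction of $-\Delta$ for the eigenvalue $1$. By Poincar\'e's inequality, every control leads to $\|\varphi(t)\|<e^{-t}\|\varphi_0\|=\|\ophi(t)\|$ for $t>0$. Such $\varphi_0$ exist arbitrarily close to $\ophi(0)$, so that the correction $\mathbf e$ in Proposition \ref{local} cannot be omitted either. Indeed, $[\pvec,q]=[0,e^{t}(\cos x_1+\cos x_2)]$ is a solution of the adjoint system that no force can observe.
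\end{oss}

\begin{oss}
Some cases remain open. Theorem \ref{main} does not decide whether planar, nonconstant targets can be reached exactly; for these, the operator $\mathcal T_t$ may have an infinite-dimensional kernel. The proof also uses the absence of a boundary and the smoothness of $K$. It therefore does not cover the no-slip boundary condition, or the Newtonian and Bessel kernels, which are admitted in \cite{FRS}.
\end{oss}

\end{document}
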